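\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\renewcommand\emptyset\varnothing
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\NAE}{\mathbf{NAE}}
\newcommand{\CF}{\mathbf{CF}}
\newcommand{\LO}{\mathbf{LO}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\PCSP}{PCSP}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Hardness of approximate hypergraph colourings\\directly from 3-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

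\begin{abstract}
We give a short proof of the theorem of Dinur, Regev, and Smyth that $\ell$-colouring a $k$-colourable $r$-uniform hypergraph is \NP-hard whenever $2\leq k\leq\ell$ and $r\geq3$. The proof assumes only the \NP-hardness of 3-SAT and the Borsuk--Ulam theorem. It needs neither the PCP theorem nor its combinatorial ``baby'' version, and it involves no layers, no polymorphisms, and no induction on sets of colours.

The same reduction, followed by a gadget with two copies of each vertex, yields the theorems of Nakajima, Verwimp, Wrochna, and \v{Z}ivn\'y on conflict-free and linearly-ordered colourings, for their full range of parameters.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Graph and hypergraph colouring}
In an approximate colouring problem, the input is promised to be colourable with $k$ colours and we may use $\ell\geq k$ of them. For graphs, the question goes back to Garey and Johnson~\cite{GJ76}, and \NP-hardness for all constant $3\leq k\leq\ell$ has been announced only recently~\cite{OAI26}; we make no use of that result. For hypergraphs, hardness has been known for over twenty years, but the existing proofs rest on a substantial general theory. The purpose of this paper is to do without it.

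We consider three conditions that a colouring may be asked to meet on every edge. It is \emph{nonmonochromatic} (NAE) if the edge sees at least two colours, \emph{conflict-free} (CF) if some colour occurs in the edge exactly once, and \emph{linearly-ordered} (LO) if the largest colour in the edge occurs exactly once.

\paragraph{Promise CSPs}
We borrow the notation of promise constraint satisfaction problems~\cite{BBKO21}. A \emph{structure} is a finite set with one $r$-ary relation, whose members we call its \emph{tuples}. A \emph{homomorphism} $\A\to\B$ is a map that sends tuples to tuples. For $\A\to\B$, the problem $\PCSP(\A,\B)$ is to distinguish inputs $\X$ with $\X\to\A$ from those with $\X\not\to\B$. Its hardness implies that of the search problem, in which $\X\to\A$ is promised and a homomorphism $\X\to\B$ must be found.

The structures $\NAE^r_k$, $\CF^r_k$, and $\LO^r_k$ have domain $\{0,\dots,k-1\}$, and their tuples are the $r$-tuples that meet the respective condition above. Thus $\LO^r_k\to\CF^r_k\to\NAE^r_k$.

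\paragraph{Nonmonochromatic colourings}
Our main goal is a new proof of the following theorem. It is due to Guruswami, H{\aa}stad, and Sudan~\cite{GHS02} for $r\geq4$, and to Dinur, Regev, and Smyth~\cite{DRS05} in general.

\begin{restatable}{theorem}{thmnae}\label{thm:nae}
For all fixed $r\geq3$ and $2\leq k\leq\ell$, the problem $\PCSP(\NAE^r_k,\NAE^r_\ell)$ is \NP-hard.
\end{restatable}

The proof in~\cite{DRS05} combines a layered PCP with the chromatic numbers of Kneser and Schrijver graphs. So does the recent work of Bhangale, KM, and Rubin-Toles~\cite{BKR26}, which obtains quasi-\NP-hardness for polylogarithmically many colours. We treat only constant $\ell$.

The simplest earlier proof known to us is that of Wrochna~\cite{Wro22}, developed by Nakajima, Verwimp, Wrochna, and \v{Z}ivn\'y~\cite{NVWZ25}. It uses Lov\'asz's theorem on Kneser graphs~\cite{Lov78} and a case of Hedetniemi's conjecture to construct, by induction, sets of coordinates of a polymorphism that exclude more and more colours. It then selects a bounded set of coordinates and invokes a hardness criterion for chains of minors~\cite{BWZ21}. That criterion in turn requires either a layered PCP or the layered combinatorial gap theorem (``baby PCP'') of Barto and Kozik~\cite{BK22}.

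We replace all of these steps, including the criterion and the theorem behind it, by two lemmas, each used once. Lemma~\ref{lem:halving} is an application of the Borsuk--Ulam theorem, which also underlies Lov\'asz's theorem. Lemma~\ref{lem:separation} is a pigeonhole argument about unsatisfiable formulas.

\paragraph{Conflict-free colourings}
Conflict-free colourings were introduced in~\cite{ELRS03}. The complexity of their approximate version was determined in~\cite{NVWZ25}.

\begin{restatable}{theorem}{thmcf}\label{thm:cf}
Fix $r\geq3$ and $2\leq k\leq\ell$. The problem $\PCSP(\CF^r_k,\CF^r_\ell)$ is solvable in polynomial time if $(r,k)=(4,2)$, and is \NP-hard otherwise.
\end{restatable}

\paragraph{Linearly-ordered colourings}
Approximate LO colouring was proposed by Barto, Battistelli, and Berg~\cite{BBB21}. The next theorem is also from~\cite{NVWZ25}; an earlier result~\cite{NZ23} required $r\geq\ell-k+4$.

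\begin{restatable}{theorem}{thmlo}\label{thm:lo}
For all fixed $r\geq4$ and $3\leq k\leq\ell$, the problem $\PCSP(\LO^r_k,\LO^r_\ell)$ is \NP-hard.
\end{restatable}

In~\cite{NVWZ25}, these two theorems require a second analysis of polymorphisms. We observe that the 2-colourings arising in the proof of Theorem~\ref{thm:nae} never use the pattern $(1,1,0)$, and that this suffices to deduce both by a gadget.

\medskip
Several of our ingredients are borrowed. The rule defining the edges is that of~\cite{DRS05}, with projections replaced by agreement on common variables. Working with partial solutions on all small sets of variables, and reading off a global assignment from values that persist in larger sets, are ideas of Barto and Kozik~\cite{BK22}, also used by Guruswami, Ren, and Sandeep~\cite{GRS24}. Lemma~\ref{lem:halving} adapts the proofs of Kneser's conjecture by B\'ar\'any~\cite{Bar78} and Greene~\cite{Gre02}. The idea of forcing a monochromatic pair to contain a set that excludes certain colours comes from~\cite{Wro22,NVWZ25}.

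Apart from the gadget, two points are new to our knowledge. Firstly, Lemma~\ref{lem:halving} leaves fewer than $\ell$ elements uncovered \emph{however large} the forced sets are, which removes the induction. Secondly, Lemma~\ref{lem:separation} supplies such sets for all relevant colours at once, which removes the layers and the selection of coordinates.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$, and $\ell\geq2$ is a fixed integer throughout. If $\A\to\A'\to\B'\to\B$, then the identity map reduces $\PCSP(\A,\B)$ to $\PCSP(\A',\B')$; this is called \emph{relaxation}.

As in~\cite{NVWZ25}, a tuple of an input may repeat an element. Theorems~\ref{thm:nae}--\ref{thm:lo} remain true if edges must be sets of $r$ distinct vertices. Indeed, take $r\ell$ copies of each element, and replace each tuple $(x_1,\dots,x_r)$ by all $r$-element sets $\{x_1',\dots,x_r'\}$ in which $x_i'$ is a copy of $x_i$. A colouring of any of the three kinds lifts to the copies. Conversely, an $\ell$-colouring of the new hypergraph gives a common colour to some $r$ copies of each element, and these colours form a valid colouring of the original input.

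We use two external results: the \NP-hardness of 3-SAT~\cite{Kar72}, and the Borsuk--Ulam theorem in its covering form; see~\cite[Theorem~2.1.1]{Mat03}.

\begin{theorem}[Borsuk--Ulam]\label{thm:bu}
If the unit sphere of $\mathbb{R}^\ell$ is covered by $\ell$ closed sets, then one of them contains two antipodal points.
\end{theorem}

\begin{lemma}\label{lem:halving}
Let $S_1,\dots,S_\ell$ be pairwise disjoint, possibly empty, subsets of a finite set $A$. For every $\ell$-colouring of the subsets of $A$, there are disjoint $P,Q\subseteq A$ of the same colour such that $|A\setminus(P\cup Q)|<\ell$ and $P\supseteq S_i$ for some $i$.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_\ell$ be the standard basis of $\mathbb{R}^\ell$ and put $\delta=1/(2\ell)$. Choose unit vectors $u_a\in\mathbb{R}^\ell$, for $a\in A$, such that $\|u_a-e_i\|<\delta$ whenever $a\in S_i$. After a small perturbation, any $\ell$ of them are linearly independent. For each $\ell$-element set $B\subseteq A$, the continuous function $x\mapsto\max_{a\in B}|\ip{x}{u_a}|$ is then positive on the unit sphere. By compactness, there is $0<\varepsilon<\delta/2$ such that, for every unit vector $x$,
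\begin{equation}\label{eq:band}
\text{fewer than $\ell$ elements $a\in A$ satisfy } |\ip{x}{u_a}|\leq2\varepsilon.
\end{equation}

Give each unit vector $x$ the colour of the set $H(x)=\{a\in A\mid\ip{x}{u_a}>\varepsilon\}$. Theorem~\ref{thm:bu}, applied to the closures of the colour classes, yields unit vectors $x,y$ of the same colour with $\|x+y\|<\varepsilon$. Put $P=H(x)$ and $Q=H(y)$. Since $|\ip{x}{u_a}+\ip{y}{u_a}|<\varepsilon$ for all $a$, these sets are disjoint, and
\[
\ip{x}{u_a}>2\varepsilon\implies a\in P,\qquad\qquad \ip{x}{u_a}<-2\varepsilon\implies a\in Q.
\]
Hence $|A\setminus(P\cup Q)|<\ell$ by~\eqref{eq:band}. Finally, some coordinate of $x$ has $|x_i|\geq1/\ell=2\delta$, and $\ip{x}{u_a}$ is within $\delta$ of $x_i$ for all $a\in S_i$. As $\delta>2\varepsilon$, we get $S_i\subseteq P$ if $x_i>0$, and $S_i\subseteq Q$ if $x_i<0$. In the latter case, swap $P$ and $Q$.
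\end{proof}

\section{Proofs of hardness}

\subsection{Unsatisfiability implies separation}

Let $\varphi$ be a 3-CNF formula with variable set $V$. For $U\subseteq V$, let $A_U$ be the set of maps $U\to\{0,1\}$ that satisfy every clause whose variables all lie in $U$. We call these maps \emph{partial solutions}. Two partial solutions are \emph{compatible} if they agree wherever both are defined. For $L\subseteq A_W$, we write
\[
L^U=\{b\in A_U\mid b\text{ is compatible with some member of }L\}.
\]

\begin{definition}
A \emph{list} with \emph{domain} $W$ is a nonempty set $L\subseteq A_W$ of size at most $\ell$. A family of lists is \emph{$d$-dense} if every set of at most $d$ variables is contained in the domain of some list in the family.
\end{definition}

Density obeys a pigeonhole principle. Let $d\geq1$, let $\F$ be $6d$-dense, and let $C$ be a set of at most three variables.
\begin{itemize}
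\item[$(*)$] If at most three subfamilies of $\F$ together include every list of $\F$ whose domain contains $C$, then one of them is $d$-dense.
\end{itemize}
Otherwise, take for each subfamily a set of at most $d$ variables that lies in none of its domains. The union of these sets and $C$ has size at most $3d+3\leq6d$, yet lies in the domain of no list of $\F$.

\begin{lemma}\label{lem:separation}
Suppose that $\varphi$ is unsatisfiable. Let $N=\ell^6$ and $m\leq\ell^2$, and let $\F_1,\dots,\F_m$ be $6^N$-dense families of lists, not necessarily distinct. Then there are lists $L_i\in\F_i$ and a set $D$ of at most $N$ variables such that $L_1^U,\dots,L_m^U$ are pairwise disjoint whenever $D\subseteq U\subseteq V$.
\end{lemma}
\begin{proof}
Enumerate the members of each list $L$ as $L[1],\dots,L[\ell]$, with repetitions if necessary. There are at most $N$ quadruples $(i,j,p,q)$ with $1\leq i<j\leq m$ and $p,q\in[\ell]$. For each in turn, we will find a variable $v$ and shrink $\F_i$ and $\F_j$ so that
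\begin{equation}\label{eq:separate}
L[p]\text{ and }L'[q]\text{ are defined and differ at $v$, for all $L\in\F_i$ and $L'\in\F_j$.}
\end{equation}
Each step will cost a factor of $6$ in density.

Suppose that the families are currently $6d$-dense, with $d\geq1$. For a variable $v$ and a bit $\beta$, let $\F_i(v,\beta)$ consist of those $L\in\F_i$ for which $L[p]$ assigns $\beta$ to $v$. Define $\F_j(v,\beta)$ in the same way, with $q$ in place of $p$. By $(*)$ with $C=\{v\}$, for every $v\in V$ we can choose a bit $\sigma(v)$ such that $\F_i(v,\sigma(v))$ is $d$-dense.

The assignment $\sigma$ violates some clause of $\varphi$; let $C$ be the set of its variables. If the domain of $L'\in\F_j$ contains $C$, then $L'[q]$ satisfies this clause, and so differs from $\sigma$ somewhere on $C$. By $(*)$, there is $v\in C$ such that $\F_j(v,1-\sigma(v))$ is $d$-dense. Replacing $\F_i$ by $\F_i(v,\sigma(v))$ and $\F_j$ by $\F_j(v,1-\sigma(v))$ achieves~\eqref{eq:separate}, and later shrinking preserves it.

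After the last step all the families are $1$-dense, hence nonempty. Pick any $L_i\in\F_i$, and let $D$ be the set of variables found. If $U\supseteq D$ and $i<j$, then by~\eqref{eq:separate} no $b\in A_U$ is compatible with both a member of $L_i$ and a member of $L_j$.
\end{proof}

\subsection{Hardness of nonmonochromatic colouring}

Let $\T$ be the structure on $\{0,1\}$ whose tuples are the triples $(x,y,z)$ such that $x,y$ are not both $1$ and $x,y,z$ are not all $0$. In other words, $\T$ is $\NAE^3_2$ without the tuple $(1,1,0)$. The following form of Theorem~\ref{thm:nae} is implicit in~\cite{DRS05}.

\begin{theorem}\label{thm:core}
For every fixed $\ell\geq2$, the problem $\PCSP(\T,\NAE^3_\ell)$ is \NP-hard.
\end{theorem}
\begin{proof}
We reduce from 3-SAT. Put $N=\ell^6$ and $K=N+\ell\cdot6^N$. Given $\varphi$, let $\X$ be the structure whose elements are the pairs $(U,Y)$ with $U\subseteq V$, $|U|\leq K$, and $Y\subseteq A_U$. Its tuples are all triples of elements
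\[
\bigl((W,P),(W,Q),(U,Y)\bigr)\quad\text{with}\quad P\cap Q=\emptyset\quad\text{and}\quad Y\supseteq\bigl(A_W\setminus(P\cup Q)\bigr)^U.
\]
There are at most $(|V|+1)^K\,2^{2^K}$ elements, so $\X$ can be built in polynomial time.

\smallskip\noindent\emph{Completeness.}
Let $\sigma$ satisfy $\varphi$. Colour $(U,Y)$ with $1$ if $\sigma|_U\in Y$, and with $0$ otherwise. In a tuple as above, the first two entries are not both coloured $1$, since $P\cap Q=\emptyset$. If both are coloured $0$, then $\sigma|_W\in A_W\setminus(P\cup Q)$. As $\sigma|_U$ is compatible with $\sigma|_W$, it lies in $Y$, so the third entry is coloured $1$. Hence $\X\to\T$.

\smallskip\noindent\emph{Soundness.}
Suppose for contradiction that $\varphi$ is unsatisfiable and $f\colon\X\to\NAE^3_\ell$ is a homomorphism. For a colour $c$, a \emph{$c$-gap} is a set of size less than $\ell$ of the form $A_W\setminus(P\cup Q)$, where $P\cap Q=\emptyset$ and $f(W,P)=f(W,Q)=c$. Since no tuple is monochromatic, every element $(U,Y)$ satisfies
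\begin{equation}\label{eq:avoid}
f(U,Y)\neq c\quad\text{if $Y\supseteq L^U$ for some $c$-gap $L$.}
\end{equation}
Taking $(U,Y)=(W,P)$ shows that a gap cannot be empty, so it is a list with domain $W$.

Call $c$ \emph{common} if the family of $c$-gaps is $6^N$-dense, and \emph{rare} otherwise. For each rare $c$, fix a set $D_c$ of at most $6^N$ variables that lies in the domain of no $c$-gap. For each common $c$, take $\ell$ copies of the family of $c$-gaps, and apply Lemma~\ref{lem:separation} to all these families together. This gives a set $D$ and, for each common $c$, some $c$-gaps $L_{c,1},\dots,L_{c,\ell}$. Put
\[
U=D\cup\bigcup_{c\text{ rare}}D_c\qquad\text{and}\qquad S_i=\bigcup_{c\text{ common}}L_{c,i}^U\quad\text{for }i\in[\ell].
\]
Then $|U|\leq K$, and $S_1,\dots,S_\ell$ are pairwise disjoint subsets of $A_U$.

Apply Lemma~\ref{lem:halving} to the colouring $Y\mapsto f(U,Y)$ of the subsets of $A_U$. We obtain sets $P,Q$ of the same colour $c$ such that $A_U\setminus(P\cup Q)$ is a $c$-gap with domain $U$, and $P\supseteq S_i$ for some $i$. If $c$ is rare, this gap contradicts the choice of $D_c\subseteq U$. If $c$ is common, then $P\supseteq L_{c,i}^U$ and $f(U,P)=c$, contradicting~\eqref{eq:avoid}.
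\end{proof}

\thmnae*
\begin{proof}
Since $\T\to\NAE^3_k\to\NAE^3_\ell$, the case $r=3$ follows from Theorem~\ref{thm:core} by relaxation. For larger $r$, pad each tuple $(x,y,z)$ to $(x,y,z,\dots,z)$; this does not change which colourings are valid.
\end{proof}

\subsection{Hardness of conflict-free and linearly-ordered colouring}

As in~\cite{NVWZ25}, we handle the two notions through one intermediate problem.

\begin{theorem}\label{thm:locf}
For all fixed $r\geq4$ and $\ell\geq3$, the problem $\PCSP(\LO^r_3,\CF^r_\ell)$ is \NP-hard.
\end{theorem}
\begin{proof}
We reduce from $\PCSP(\T,\NAE^3_{\ell^2})$. Given $\X$, let $\X'$ have two elements $x_1,x_2$ for each element $x$ of $\X$, and the tuple
\[
(x_2,\,y_2,\,z_1,\,\underbrace{x_1,\dots,x_1}_{r-3})
\]
for each tuple $(x,y,z)$ of $\X$.

Given $h\colon\X\to\T$, colour $x_1$ with $h(x)$ and $x_2$ with $2h(x)$. If one of $h(x),h(y)$ is $1$, then the other is $0$, and the displayed tuple contains the colour $2$ exactly once. Otherwise $h(z)=1$, and the tuple is coloured $(0,0,1,0,\dots,0)$. Hence $\X'\to\LO^r_3$.

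Given $g\colon\X'\to\CF^r_\ell$, colour $x$ with the pair $(g(x_1),g(x_2))$. If all entries of a tuple $(x,y,z)$ received the same pair $(\alpha,\beta)$, then $g$ would map the displayed tuple to $(\beta,\beta,\alpha,\dots,\alpha)$. As $r\geq4$, this is not conflict-free. Hence $\X\to\NAE^3_{\ell^2}$.
\end{proof}

The remaining deductions follow~\cite{NVWZ25}.

\thmcf*
\begin{proof}
For $r=3$ this is Theorem~\ref{thm:nae}, because a triple is conflict-free exactly when it is not constant. For $r=4$ and $k\geq3$, use Theorem~\ref{thm:locf} and relaxation, as $\LO^4_3\to\CF^4_k\to\CF^4_\ell$. A Boolean 4-tuple is conflict-free exactly when its sum is odd, so Gaussian elimination solves the case $(r,k)=(4,2)$, including its search version.

For $r\geq5$, we reduce from $\PCSP(\NAE^3_2,\NAE^3_\ell)$. Replace each tuple $(x,y,z)$ by $(x,y,z,w,\dots,w)$, with a new element $w$ for each tuple. A nonmonochromatic 2-colouring becomes conflict-free when $w$ is given the majority colour of $x,y,z$. Conversely, $w$ occurs at least twice, so in a conflict-free colouring one of $x,y,z$ carries a unique colour. Thus $(x,y,z)$ is not monochromatic.
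\end{proof}

\thmlo*
\begin{proof}
Use Theorem~\ref{thm:locf} and relaxation, as $\LO^r_3\to\LO^r_k\to\LO^r_\ell\to\CF^r_\ell$.
\end{proof}

\subsection{Other templates}

The proof of Theorem~\ref{thm:locf} shows that $\PCSP(\LO^r_3,\B)$ is \NP-hard whenever $\LO^r_3\to\B$ and $\B$ has no tuple of the form $(\beta,\beta,\alpha,\dots,\alpha)$, where possibly $\alpha=\beta$. This includes the Block-NAE structures from the closing subsection of~\cite{NVWZ25} when one of the two blocks has size two. That subsection also treats two larger blocks, using Kneser hypergraphs. This further extension is not needed for Theorems~\ref{thm:nae}--\ref{thm:lo}, and we do not reprove it.

\end{document}
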